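\documentclass[10pt]{article}
\title{Exponential lower bounds for polynomial relaxations\\ of polyhedra and norm balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{nn}{}[section]
\newtheorem{corollary}[nn]{Corollary}
\newtheorem{lemma}[nn]{Lemma}
\newtheorem{theorem}[nn]{Theorem}
\newtheorem{proposition}[nn]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[nn]{Definition}
\newtheorem{notationsremarks}[nn]{Notations and Remarks}
\newtheorem{remark}[nn]{Remark}

\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\natur}{\mathbb{N}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\vol}{vol}

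\begin{document}
\maketitle

\begin{abstract}
We show that polynomial inequalities of low degree cannot replace the exponentially many linear inequalities of combinatorial optimization, even approximately. A relaxation of the traveling salesman, spanning tree or perfect matching polytope on $n$ vertices by fewer than $2^{\lfloor (n-1)/(128k^3)\rfloor}$ inequalities of degree at most $k$ has an unbounded integrality gap. Furthermore, for every fixed degree, approximating the $n$-dimensional cross-polytope or a suitable stable set polytope within a factor $\rho$ takes $2^{\lfloor n/(2\rho)^{O(1)}\rfloor}$ inequalities. The same holds for the $\ell_p$-ball, unless $p$ is even or infinite. The inequalities are not assumed to define convex sets, and their coefficients are arbitrary real numbers.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10, 52B12, 90C27; Secondary: 52A27, 68Q17

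\medskip
\noindent\emph{Key words and phrases.} Cross-polytope; integrality gap; polynomial representation; semialgebraic set; stable set polytope; traveling salesman polytope

\section{Introduction}

Let $P \subseteq \real^d$ be a closed convex set. A \emph{polynomial relaxation} of $P$ of \emph{size} $N\ge 1$ and \emph{degree} $k\ge1$ is a set
\[
S=\{p_1\ge 0,\ldots,p_N\ge 0\}\subseteq\real^d \quad\text{with}\quad P\subseteq S,
\]
where $p_1,\ldots,p_N$ are real polynomials of degree at most $k$.

By the theorem of Br\"ocker and Scheiderer, every polyhedron in $\real^d$ is described exactly by $d(d+1)/2$ polynomial inequalities, however many facets it has. Gr\"otschel asked what this means for hard problems of combinatorial optimization, whether such descriptions can be constructed, and how well polyhedra can be approximated by polynomial inequalities (see \cite{Henk} and \cite{GH}). The question about constructions was taken up in \cite{GH} and \cite{BGH}, and Averkov and Br\"ocker \cite{AB} finally showed that $d$ inequalities suffice.

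In an exact description of a $d$-dimensional polyhedron each facet lies in the zero set of one of the polynomials (see \cite[Proposition~2.1]{GH}). Hence $kN$ is at least the number of facets, which for most polytopes of combinatorial optimization is exponential. So the hope for applications rests on approximation, where counting facets gives no obstruction. For example, Barvinok \cite{Barvinok} showed that a single inequality of degree $2k$ approximates any centrally symmetric convex body in $\real^d$ within the factor $\binom{d+k-1}{k}^{1/(2k)}$.

Strong lower bounds are known for linear relaxations \cite{KW} and for linear and semidefinite extended formulations \cite{Fiorini}, \cite{Rothvoss}, \cite{LRS}. They depend on convexity, whereas a polynomial relaxation need not even be connected. We are not aware of an earlier superpolynomial lower bound for approximating these polytopes by inequalities of an arbitrary fixed degree. The following two theorems provide such bounds, and they answer Gr\"otschel's question about approximations in the negative for polynomials of low degree. The first one deals with minimization problems.

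Let $K_n=(V,E)$ be the complete graph on $n\ge3$ vertices. By $T_n$, $F_n$ and $M_n$ we denote the convex hulls in $\real^E$ of the Hamiltonian cycles, the spanning trees and (for even $n$) the perfect matchings of $K_n$, respectively. Let $D_n:=F_n+\real^E_{\ge0}$ be the dominant of $F_n$. We say that $x\in\real^E$ has the \emph{zero cut} $U$, where $\emptyset\ne U\subsetneq V$, if $x\ge0$ and $x$ vanishes on all edges between $U$ and $V\setminus U$.

\begin{theorem}\label{thm:tsp}
Let $S$ be a polynomial relaxation of $P\subseteq\real^E$ of size $N$ and degree $k$. Then the following statements hold.
\begin{enumerate}[a)]
\item If $P$ is one of $T_n$, $F_n$, $M_n$ and
\[
N<2^{\lfloor (n-1)/(128k^3)\rfloor},
\]
then $S\cap\aff P$ contains a point with a zero cut $U$ of odd cardinality.
\item If $P=D_n$ and $N<2^{\lfloor (n-2)/(4k)\rfloor}$, then $S$ contains a point with a zero cut.
\end{enumerate}
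\end{theorem}

In the situation of a), place the vertices of $U$ and of $V\setminus U$ in two tiny clusters in the plane, at distance one from each other. Every tour, spanning tree and perfect matching then has length at least one, while the length function takes values as close to zero as we like on $S\cap\aff P\cap\real^E_{\ge0}$. So the integrality gap is unbounded even for Euclidean instances, and it remains so after adding the nonnegativity constraints and all valid equations. Part b) determines the critical degree up to a logarithmic factor: excluding zero cuts with polynomially many inequalities requires degree $\Omega(n/\log n)$, and degree $n$ is enough (Remark~\ref{rem:spectral}).

The second theorem deals with symmetric bodies and with a maximization problem. Let $B^n_p$ be the unit ball of the $\ell_p$-norm on $\real^n$, so that $B_1^n$ is the cross-polytope.

\begin{theorem}\label{thm:balls}
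Let $n,k\in\natur$ and $\rho\ge1$. In each of the following statements, $S$ is a polynomial relaxation of $P\subseteq\real^n$ of size $N$ and degree $k$.
\begin{enumerate}[a)]
\item Let $P=B_p^n$, where $p\in[1,\infty[$ is not an even integer. If $S\subseteq\rho P$, then
\[
N\ge 2^{\lfloor n/(2\rho)^{C}\rfloor},
\]
where $C$ depends only on $p$ and $k$.
\item Let $P=B_1^n$. If $S\subseteq\rho P$, then, with an absolute constant $C$,
\begin{equation}\label{eq:explicit}
N\ge 2^{\lfloor n/D\rfloor},\qquad\text{where } D:=(2k)^{C(1+k^2\ln\rho)}.
\end{equation}
\item There is a complete multipartite graph on $n$ vertices, depending only on $n$, $k$ and $\rho$, whose stable set polytope $P$ has the following property. If $S\cap\real^n_{\ge0}\subseteq\rho P$, then \eqref{eq:explicit} holds.
\end{enumerate}
\end{theorem}

Thus every constant factor costs $2^{\Omega(n)}$ inequalities of any fixed degree. For the cross-polytope, inequalities of fixed degree do no better than linear ones, up to a polynomial change of $\rho$ (Remark~\ref{rem:linear}). The exceptions in a) are necessary, since $B_p^n$ is given by one inequality for even $p$ and by $2n$ linear inequalities for $p=\infty$. In the case $N=1$ the special role of even $p$ is classical in Banach space theory, see \cite{Kurzweil}.

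In Section~\ref{sect:grids} we study the signs of trigonometric polynomials on two interlacing grids. In Section~\ref{sect:tsp} we prove Theorem~\ref{thm:tsp}, and in Section~\ref{sect:balls} we prove Theorem~\ref{thm:balls}. In both proofs we map a torus into the ambient space in such a way that the points of one grid lie far outside $P$, while certain flats of the other grid lie inside. Counting connected components is a classical source of lower bounds for algebraic decision trees \cite{SY}, \cite{BenOr}. Theorem~\ref{thm:balls} needs more, since the distortion that such a count detects is too small. We amplify it by tensor products, and for this we prove a Ramsey-type statement, Proposition~\ref{prop:many}. Its proof combines Vitushkin's method of counting cells by their faces (see \cite{YC}) with a pigeonhole argument on blocks of increasing size, in the spirit of \cite{Shelah}.

Our results leave some ranges of the degree open. For the three polytopes of Theorem~\ref{thm:tsp}a) we get no bound when $k\ge n^{1/3}$. For fixed $\rho>1$, the bound \eqref{eq:explicit} is superpolynomial only for $k$ up to a multiple of $\sqrt{\log n/\log\log n}$.

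We use the following notation. We write $[m]:=\{1,\ldots,m\}$ and $\torus:=\real/2\pi\integer$. The symbols $\aff$, $\conv$ and $\relint$ denote affine hull, convex hull and relative interior. The \emph{density} of a subset $A$ of a finite set $B$ is $|A|/|B|$. By a \emph{component} we always mean a connected component.

\section{Trigonometric polynomials on grids}\label{sect:grids}

\begin{definition}
A function $f:\torus^{j_1}\times\cdots\times\torus^{j_r}\to\real$ is a \emph{trigonometric polynomial of block degree at most $k$} if it is a linear combination of functions $\exp(\sqrt{-1}\,\langle\nu,\theta\rangle)$, where $\nu=(\nu_1,\ldots,\nu_r)$ with $\nu_l\in\integer^{j_l}$ and $\|\nu_l\|_1\le k$ for $l\in[r]$. For $r=1$ we simply speak of the \emph{degree}.
\end{definition}

Fixing some of the variables does not increase the block degree. A polynomial of degree at most $k$ in functions of block degree at most one has block degree at most $k$.

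We need the theorem of Kouchnirenko and Bernstein \cite{Kouchnirenko}, \cite{Bernstein}: if $j$ Laurent polynomials in $j$ variables have all their exponents in a lattice polytope $\Delta$, then they have at most $j!\vol\Delta$ isolated common zeros in $(\mathbb{C}\setminus\{0\})^j$.

\begin{lemma}\label{lem:components}
Let $f$ be a trigonometric polynomial of block degree at most $k$ on $\torus^{j_1}\times\cdots\times\torus^{j_r}$, where $j_1,\ldots,j_r\ge0$, and let $j:=j_1+\cdots+j_r$. Then $\{f<0\}$ has at most
\[
\frac{j!}{j_1!\cdots j_r!}\,(2k)^j
\]
components.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Choose finitely many components of $\{f<0\}$. The function $f$ vanishes on their boundaries. So, for all sufficiently small $\alpha,\beta\in\real^j$, the function
\[
g:=f+\sum_{i=1}^j(\alpha_i\cos\theta_i+\beta_i\sin\theta_i)
\]
has a local minimum in each of them. The functions $\cos\theta_i$, $\sin\theta_i$ embed the torus in $\real^{2j}$. Hence, by Sard's theorem, we can choose $\alpha,\beta$ such that all critical points of $g$ are nondegenerate.

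The partial derivatives of $g$ are Laurent polynomials in the variables $\exp(\sqrt{-1}\,\theta_i)$, with exponents in $\Delta:=kB_1^{j_1}\times\cdots\times kB_1^{j_r}$. A nondegenerate critical point is an isolated common zero of them, also over $\mathbb{C}$. Since $\vol\Delta=(2k)^j/(j_1!\cdots j_r!)$, the assertion follows.
\end{proof}

\begin{notationsremarks}\label{not:grids}
Let $M\ge 4$ be an integer.
\begin{enumerate}[a)]
\item Let $G\subseteq\torus$ be the subgroup of order $M$. A \emph{grid} is a coset of $G$. We fix two different grids $Y$ and $Z$.
\item A \emph{flat} in $\torus^\mu$ is a set obtained by fixing some of the coordinates, possibly none, at values in $Z$. There are $\binom{\mu}{j}M^{\mu-j}$ flats of dimension $j$, and $(M+1)^\mu$ flats altogether.
\item A \emph{cell} in $\torus^\mu$ is a product of $\mu$ closed arcs, each joining two consecutive points of $Z$. Each cell is a cube. It contains exactly one point of $Y^\mu$, and this point lies in its interior.
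\item A $j$-dimensional face of a cell spans a flat of dimension $j$ and belongs to $2^{\mu-j}$ cells.
\end{enumerate}
\end{notationsremarks}

\begin{proposition}\label{prop:one}
{\upshape(One block)} Let $M=4k$, and let $f_1,\ldots,f_N$ be trigonometric polynomials of degree at most $k$ on $\torus^m$. Assume that at every point of $Y^m$ some $f_i$ is negative, and that all $f_i$ are nonnegative at every point with a coordinate in $Z$. Then $N\ge2^m$.
\end{proposition}

\begin{proof}
The set $\{f_i<0\}$ does not meet the boundary of any cell. So each of its components contains at most one point of $Y^m$. By Lemma~\ref{lem:components}, we get $(4k)^m\le N(2k)^m$.
\end{proof}

In the next proposition it is essential that $M$ does not depend on the number $r$ of blocks.

\begin{proposition}\label{prop:many}
{\upshape(Many blocks)} Let $k,m,r\in\natur$ and
\begin{equation}\label{eq:constants}
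M:=2^{21}k,\qquad L:=\lceil\log_2(M+1)\rceil+2,\qquad m_l:=L^{l-1}m\quad(l\ge1).
\end{equation}
Let $f$ be a trigonometric polynomial of block degree at most $k$ on $\torus^{m_1}\times\cdots\times\torus^{m_r}$ which is negative on a subset of $Y^{m_1}\times\cdots\times Y^{m_r}$ of density at least $2^{-m}$. Then $f$ is negative at a point which has, in each of the $r$ blocks, at least half of its coordinates in $Z$.
\end{proposition}

\begin{proof}
We successively choose flats $H_l\subseteq\torus^{m_l}$ with $\dim H_l\le m_l/2$ such that, for $l=1,\ldots,r+1$, the set
\[
A_l:=\{y\in Y^{m_l}\times\cdots\times Y^{m_r}\,:\,f(z,y)<0\text{ for some }z\in H_1\times\cdots\times H_{l-1}\}
\]
has density at least $2^{-m_l}$. Here an empty product is a single point. For $l=1$ this is the assumption, and for $l=r+1$ it yields the assertion. So let $l\in[r]$ and assume that $H_1,\ldots,H_{l-1}$ have been chosen. We write $\mu:=m_l$ and $H:=H_1\times\cdots\times H_{l-1}$.

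\emph{Step~1: Dense fibers.} Call $y'\in Y^{m_{l+1}}\times\cdots\times Y^{m_r}$ \emph{good} if the set of all $u\in Y^\mu$ with $(u,y')\in A_l$ has density at least $2^{-\mu-1}$. Since $A_l$ has density at least $2^{-\mu}$, the good points have density at least $2^{-\mu-1}$. Fix a good point $y'$ and consider the open set
\[
B:=\{u\in\torus^\mu\,:\,f(z,u,y')<0\text{ for some }z\in H\}.
\]
It meets at least $2^{-\mu-1}M^\mu$ cells.

\emph{Step~2: Components on a flat.} Let $H'\subseteq\torus^\mu$ be a flat of dimension $j$. We claim that
\begin{equation}\label{eq:flatcount}
B\cap H'\text{ has at most }2^{5\mu}(2k)^j\text{ components.}
\end{equation}
The set $B\cap H'$ is the projection of the subset of $H\times H'$ on which $f(\,\cdot\,,\,\cdot\,,y')$ is negative. So it suffices to apply Lemma~\ref{lem:components} to this subset, with $j_h:=\dim H_h$ for $h<l$ and $j_l:=j$. Since $j_1+\cdots+j_h\le m_1+\cdots+m_h\le2m_h$, the multinomial coefficient in that lemma equals
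\[
\prod_{h=1}^l\binom{j_1+\cdots+j_h}{j_h}\le\prod_{h=1}^l2^{2m_h}\le2^{4\mu}.
\]
Moreover, $j_1+\cdots+j_{l-1}\le\mu/(L-1)$ and $2k\le2^{L-1}$, so that $(2k)^{j_1+\cdots+j_{l-1}}\le2^\mu$. This proves \eqref{eq:flatcount}.

\emph{Step~3: $B$ meets a flat of dimension at most $\mu/2$.} Assume the contrary. For each cell that meets $B$, choose a face $Q$ of smallest dimension among its faces that meet $B$, the cell itself being allowed. Then $j:=\dim Q>\mu/2$. Let $H'$ be the flat spanned by $Q$. Since $B$ does not meet the relative boundary of $Q$, some component of $B\cap H'$ is contained in $\relint Q$. We assign $H'$ together with this component to the cell. The pair determines $Q$, so it is assigned to at most $2^\mu$ cells. By \eqref{eq:flatcount}, and since $2k/M=2^{-20}$, the number of cells meeting $B$ is at most
\[
\sum_{j>\mu/2}2^\mu\binom{\mu}{j}M^{\mu-j}\,2^{5\mu}(2k)^j
\le 2^{7\mu}M^\mu\left(\frac{2k}{M}\right)^{\mu/2}
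=2^{-3\mu}M^\mu .
\]
This contradicts Step~1.

\emph{Step~4: Conclusion.} By Step~3, for every good $y'$ there is a flat $H'\subseteq\torus^\mu$ of dimension at most $\mu/2$ such that $f$ is negative somewhere on $H\times H'\times\{y'\}$. Let $H_l$ be a flat that occurs for the largest number of good points. Then $A_{l+1}$ has density at least
\[
2^{-\mu-1}(M+1)^{-\mu}\ge2^{-L\mu}=2^{-m_{l+1}}.\qedhere
\]
\end{proof}

\section{Relaxations of the traveling salesman polytope and its relatives}\label{sect:tsp}

\begin{notationsremarks}\label{not:theta}
Let $m\in\natur$ and $M:=4k$. We use the grids $Y:=G$ and $Z:=\pi/M+G$.
\begin{enumerate}[a)]
\item Let $\Gamma$ be the graph that consists of two vertices $s,t$ joined by $m$ internally disjoint paths with $M$ edges each. We label the edges of the $i$th path by the pairs $(i,a)$ with $a\in G$.
\item Let $W:=[0,M^2]^{E(\Gamma)}$. We call $w\in W$ \emph{connected} if the edges $e$ with $w_e\ge1$ form a connected spanning subgraph of $\Gamma$.
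\item For $\theta\in\torus^m$ we define $w(\theta)\in W$ by
\[
w(\theta)_{(i,a)}:=\frac{M^2}{2}\bigl(1-\cos(\theta_i-a)\bigr)=M^2\sin^2\frac{\theta_i-a}{2}.
\]
These coordinates are trigonometric polynomials of degree one.
\end{enumerate}
\end{notationsremarks}

\begin{lemma}\label{lem:weights}
Let $\theta\in\torus^m$.
\begin{enumerate}[a)]
\item If $\theta\in Y^m$, then there is a vertex set $R$ of $\Gamma$ with $s\in R$ and $t\notin R$ such that $w(\theta)$ vanishes on all edges leaving $R$.
\item If a coordinate of $\theta$ lies in $Z$, then $w(\theta)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The edges $(i,\theta_i)$, $i\in[m]$, have weight zero and separate $s$ from $t$.

b) If $\theta_i$ has distance at least $\pi/M$ from $a$, then $w(\theta)_{(i,a)}\ge M^2\sin^2(\pi/(2M))\ge1$. So each path contains at most one edge of weight less than one, and for $\theta_i\in Z$ the $i$th path contains none.
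\end{proof}

In order to pass from $\Gamma$ to $T_n$ we replace each vertex of $\Gamma$ by a clique.

\begin{proposition}\label{prop:section}
Let $n\ge2mM^3+1$. Then there is a partition of $V$ into nonempty sets $V_u$, indexed by the vertices $u$ of $\Gamma$, and an affine map $\Psi:W\to\real^E_{\ge0}\cap\aff T_n$ such that
\begin{enumerate}[a)]
\item $|V_s|$ is odd, and $|V_u|$ is even for $u\ne s,t$;
\item for $u\ne v$, the vector $\Psi(w)$ vanishes on the edges between $V_u$ and $V_v$, unless $uv$ is an edge of $\Gamma$ with $w_{uv}>0$;
\item $\Psi(w)\in T_n$ for every connected $w\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n_u:=2M^2$ for the $m(M-1)$ vertices $u\ne s,t$. Let $n_s:=mM^2+1$, and define $n_t$ by $\sum_un_u=n$. Then $n_t\ge mM^2$, so that $n_u\ge M^2\deg_\Gamma(u)$ for all $u$. We choose the partition with $|V_u|=n_u$. Since $M$ is even, a) holds.

For $w\in W$ let $w(u)$ be the sum of the $w_e$ over the edges $e$ at $u$. Thus $w(u)\le n_u$. For an edge $xy\in E$ with $x\in V_u$ and $y\in V_v$ we set
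\[
\Psi(w)_{xy}:=
\begin{cases}
(n_u-w(u))\big/\binom{n_u}{2} & \text{if } u=v,\\[2pt]
2w_{uv}/(n_un_v) & \text{if } uv\in E(\Gamma),\\[2pt]
0 & \text{otherwise.}
\end{cases}
\]
The map $\Psi$ is affine and nonnegative on $W$, and it satisfies b).

Let us prove c), first for a connected $w$ with integer coordinates. Replace each edge $e$ of $\Gamma$ by $2w_e$ parallel edges. The resulting multigraph is connected and all its degrees are even, so it has an Euler tour. This tour visits the vertex $u$ exactly $w(u)$ times, where $1\le w(u)\le n_u$. Split $V_u$ into $w(u)$ nonempty paths, single vertices being allowed, and substitute one of these paths for each visit of $u$. This gives a Hamiltonian cycle of $K_n$. It has $n_u-w(u)$ edges inside $V_u$, it has $2w_{uv}$ edges between $V_u$ and $V_v$ for $uv\in E(\Gamma)$, and it has no other edges. The average of its images under all permutations of $V$ that preserve the sets $V_u$ is $\Psi(w)$. Hence $\Psi(w)\in T_n$.

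An arbitrary connected $w$ lies in the box whose $e$th factor is $[1,M^2]$ if $w_e\ge1$ and $[0,M^2]$ otherwise. All vertices of this box are integral and connected, so c) follows by convexity. Finally, $\Psi$ maps the full-dimensional box $[1,M^2]^{E(\Gamma)}$ into $T_n$, and therefore $\Psi(W)\subseteq\aff T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Let $S=\{p_1\ge0,\ldots,p_N\ge0\}$.

a) Let $m:=\lfloor(n-1)/(128k^3)\rfloor$. Since $1\le N<2^m$, we have $m\ge1$. Moreover, $n\ge2mM^3+1$, so Proposition~\ref{prop:section} applies.

We have $\lambda T_n\subseteq P$, where $\lambda:=1$ for $P=T_n$, $\lambda:=1-1/n$ for $P=F_n$ and $\lambda:=1/2$ for $P=M_n$. Indeed, deleting any one of the $n$ edges of a Hamiltonian cycle leaves a spanning tree, and for even $n$ the cycle is the union of two disjoint perfect matchings. Let
\[
\Phi(\theta):=\lambda\Psi(w(\theta))\in\aff P\qquad\text{and}\qquad f_i:=p_i\circ\Phi .
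\]
The $f_i$ are trigonometric polynomials of degree at most $k$ on $\torus^m$. If a coordinate of $\theta$ lies in $Z$, then $\Phi(\theta)\in P\subseteq S$ by Lemma~\ref{lem:weights}b) and Proposition~\ref{prop:section}c). So all $f_i$ are nonnegative at such points. Since $N<2^m$, Proposition~\ref{prop:one} shows that there is a $\theta\in Y^m$ with $\Phi(\theta)\in S$. Choose $R$ as in Lemma~\ref{lem:weights}a) and let $U:=\bigcup_{u\in R}V_u$. By Proposition~\ref{prop:section}a) and b), $U$ is a zero cut of $\Phi(\theta)$ of odd cardinality.

b) Let $m:=\lfloor(n-2)/(4k)\rfloor\ge1$. Then $\Gamma$ has at most $n$ vertices, and we regard it as a subgraph of $K_n$. We define $\Phi(\theta)\in\real^E$ to be $w(\theta)$ on the edges of $\Gamma$, one on the edges joining $s$ to the vertices outside $\Gamma$, and zero elsewhere. By Lemma~\ref{lem:weights}, $\Phi(\theta)\in D_n$ whenever a coordinate of $\theta$ lies in $Z$, and $\Phi(\theta)$ has a zero cut for every $\theta\in Y^m$. We conclude by Proposition~\ref{prop:one} as before.
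\end{proof}

\begin{remark}\label{rem:spectral}
A symmetric matrix of order $n$ is positive semidefinite if and only if the $n$ elementary symmetric functions of its eigenvalues are nonnegative. Let $\Lambda(x)$ be the Laplacian matrix of $K_n$ with edge weights $x$, let $I$ be the identity and let $J$ be the all-ones matrix. Then
\[
S:=\{x\in\real^E\,:\,\Lambda(x)-n^{-2}(I-J/n)\text{ is positive semidefinite}\}
\]
is given by $n$ inequalities of degree at most $n$ (compare \cite{CCK}). A unit vector $v$ with coordinate sum zero has two coordinates that differ by at least $n^{-1/2}$. If $x$ is a spanning tree, the Cauchy--Schwarz inequality along the path between these two vertices gives $v^\top\Lambda(x)v\ge n^{-2}$. Hence $S$ contains $D_n$, and with it $F_n$ and $T_n$. On the other hand, $S$ contains no point with a zero cut $U$, as one sees by testing with the characteristic vector of $U$.
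\end{remark}

\begin{remark}
By the same criterion, Theorem~\ref{thm:tsp} also applies to matrix inequalities. If $N$ inequalities for symmetric matrices of order $q$, with entries of degree at most $k$, hold on $T_n$ and exclude all zero cuts, then $qN\ge2^{\lfloor(n-1)/(128q^3k^3)\rfloor}$.
\end{remark}

\begin{remark}
As in \cite{GH}, \cite{BGH} and \cite{AB}, we do not allow auxiliary variables, and without convexity this restriction is necessary. By Carath\'eodory's theorem, $T_n$ consists of the convex combinations of $|E|+1$ tours, and a tour can be encoded by a permutation matrix. So $T_n$ is a projection of a set given by polynomially many quadratic inequalities.
\end{remark}

\section{Approximation of norm balls and stable set polytopes}\label{sect:balls}

The full tensor product of the $r$ blocks in Proposition~\ref{prop:many} would have dimension at least $m^r$. The following standard sampling argument keeps the dimension linear in $m$. We write $\mathbf{1}_I$ for the characteristic function of a set $I$.

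\begin{lemma}\label{lem:sample}
Let $0<\eps\le1$ and $m_1,\ldots,m_r,q\in\natur$ with $q\ge4^{r+1}\eps^{-2}(m_1+\cdots+m_r)$. Then there are indices $j(h,l)\in[m_l]$, where $h\in[q]$ and $l\in[r]$, such that
\[
\frac1q\sum_{h=1}^q\prod_{l=1}^r\bigl(1-\eps\mathbf{1}_{I_l}(j(h,l))\bigr)\le\left(1-\frac\eps4\right)^r
\]
for all sets $I_l\subseteq[m_l]$ with $|I_l|\ge m_l/2$.
\end{lemma}

\begin{proof}
Choose the indices independently and uniformly at random, and let $\sigma:=m_1+\cdots+m_r$. For fixed $I_1,\ldots,I_r$ the $q$ products are independent, take values in $[0,1]$, and have expectation at most $(1-\eps/2)^r$. We have
\[
(1-\eps/4)^r-(1-\eps/2)^r\ge\tau:=\eps\,2^{-r-1}.
\]
So, by Hoeffding's inequality, the asserted estimate fails with probability at most $\exp(-2q\tau^2)\le\exp(-2\sigma)$. There are at most $2^\sigma$ choices of $I_1,\ldots,I_r$, and $2^\sigma\exp(-2\sigma)<1$.
\end{proof}

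\begin{notationsremarks}\label{not:cases}
Let $M$ and $L$ be as in \eqref{eq:constants}, and let $G\subseteq\torus$ be the subgroup of order $M$. We treat two cases at the same time.
\begin{enumerate}[a)]
\item In the \emph{ball case}, $p\in[1,\infty[$ is not an even integer. For $t\in\torus$ we set
\[
\varphi(t):=\cos t,\qquad\omega(t):=\sum_{a\in G}|\varphi(t-a)|^p .
\]
\item In the \emph{stable set case} we set $p:=1$ and
\[
\varphi(t):=1+\cos t,\qquad\omega(t):=\max_{a\in G}\varphi(t-a).
\]
The stable sets of the complete multipartite graph with parts $V_1,\ldots,V_q$ are the subsets of the parts. So its stable set polytope is
\begin{equation}\label{eq:stab}
\Bigl\{x\ge0\,:\,\sum_{h=1}^q\max_{v\in V_h}x_v\le1\Bigr\}.
\end{equation}
\item In both cases $\omega$ is continuous, positive and constant on each grid. We choose a grid $Y$ on which $\omega$ attains its maximum $\omega_+$, and a grid $Z$ on which it attains its minimum $\omega_-$.
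\end{enumerate}
\end{notationsremarks}

\begin{lemma}\label{lem:oscillation}
There is a number $b\in\natur$, depending only on $p$ and $k$, such that $\omega_-\le(1-1/b)\,\omega_+$. In particular, $Y\ne Z$. If $p=1$, one may take $b=M^2$ in both cases.
\end{lemma}

\begin{proof}
Consider the ball case. Near $t=\pi/2$ each summand of $\omega$ either is analytic or equals $|\cos t|^p$, and the latter occurs for $a=0$. Since $p$ is not an even integer, $\omega$ is not analytic at $\pi/2$. So $\omega$ is not constant, which gives the first assertion.

Now let $p=1$. As $4$ divides $M$, no $\cos(t-a)$ with $a\in G$ changes sign in the interior of $[0,2\pi/M]$. On this interval $\omega$ is therefore a linear combination of $\cos t$ and $\sin t$. It is also symmetric about $\pi/M$, so it equals $\omega_+\cos(t-\pi/M)$. Hence $\omega_-/\omega_+=\cos(\pi/M)\le1-1/M^2$.

In the stable set case we have $\omega_+=2$ and $\omega_-=1+\cos(\pi/M)$. So $\omega_-/\omega_+=1-\sin^2(\pi/(2M))\le1-1/M^2$.
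\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We prove a) and b) in the ball case and c) in the stable set case.

\emph{Step~1: Parameters.} With $b$ as in Lemma~\ref{lem:oscillation} we set
\[
\eps:=1/b,\qquad r:=\lfloor4pb\ln\rho\rfloor+1,\qquad K:=16\,b^2LM,\qquad m:=\lfloor n/K^r\rfloor .
\]
We shall show that $N\ge2^m$. This suffices, because $K^r\le K\rho^{4pb\ln K}$, where $K$ and $b$ depend only on $p$ and $k$. For $p=1$ we have $b=M^2$ and $K\le M^5$. Then $K^r\le M^{5+20M^2\ln\rho}$ with $M=2^{21}k$, which gives \eqref{eq:explicit}.

We may assume $m\ge1$. Let $m_l:=L^{l-1}m$ and $q:=4^{r+1}b^2L^rm$. Since $m_1+\cdots+m_r\le L^rm$, we can choose indices $j(h,l)$ as in Lemma~\ref{lem:sample}. Furthermore, $qM^r\le K^rm\le n$. So we may label $qM^r$ of the coordinates of $\real^n$ by the pairs $(h,a)$ with $h\in[q]$ and $a=(a_1,\ldots,a_r)\in G^r$.

In the ball case let $P:=B_p^n$ and $g(x):=\|x\|_p^p$. In the stable set case let $V_h$ consist of the coordinates $(h,a)$ with $a\in G^r$, and add the unlabeled coordinates to $V_1$. Let $P$ be the polytope \eqref{eq:stab}, and let $g(x)$ be the sum that appears there. In both cases $g$ is positively homogeneous of degree $p$.

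\emph{Step~2: The tensor map.} We write the points of $\torus^{m_1}\times\cdots\times\torus^{m_r}$ as $\theta=(\theta_{l,j})$, where $l\in[r]$ and $j\in[m_l]$. Define $\Phi(\theta)\in\real^n$ by
\[
\Phi(\theta)_{(h,a)}:=\gamma\prod_{l=1}^r\varphi(\theta_{l,j(h,l)}-a_l),
\]
the unlabeled coordinates being zero. Here $\gamma>0$ is determined by
\[
\gamma^p\,q\,\omega_+^r=(1-\eps/4)^{-r}.
\]
Each coordinate of $\Phi$ is a trigonometric polynomial of block degree at most one. In the stable set case we have $\Phi\ge0$. The sum, respectively the maximum, over $a\in G^r$ factors, and we obtain
\begin{equation}\label{eq:gauge}
g(\Phi(\theta))=\left(1-\frac\eps4\right)^{-r}\frac1q\sum_{h=1}^q\prod_{l=1}^r\frac{\omega(\theta_{l,j(h,l)})}{\omega_+}.
\end{equation}

\emph{Step~3: Points outside $\rho P$ and points inside $P$.} If all coordinates of $\theta$ lie in $Y$, then \eqref{eq:gauge} gives
\[
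g(\Phi(\theta))=(1-\eps/4)^{-r}\ge\exp(r\eps/4)>\rho^p .
\]
So $\Phi(\theta)\notin\rho P$, and by the assumption on $S$ we get $\Phi(\theta)\notin S$.

Now assume that each of the sets $I_l:=\{j\in[m_l]:\theta_{l,j}\in Z\}$ has at least $m_l/2$ elements. By Lemma~\ref{lem:oscillation} we have $\omega(\theta_{l,j})/\omega_+\le1-\eps\mathbf{1}_{I_l}(j)$ for all $l$ and $j$. So \eqref{eq:gauge} and Lemma~\ref{lem:sample} give $g(\Phi(\theta))\le1$, that is, $\Phi(\theta)\in P$.

\emph{Step~4: Conclusion.} Let $S=\{p_1\ge0,\ldots,p_N\ge0\}$ and assume that $N<2^m$. By the first part of Step~3, one of the functions $f:=p_i\circ\Phi$ is negative on a subset of $Y^{m_1}\times\cdots\times Y^{m_r}$ of density at least $2^{-m}$. Since $f$ has block degree at most $k$, Proposition~\ref{prop:many} yields a point $\theta$ with $f(\theta)<0$ which has at least half of the coordinates of each block in $Z$. By the second part of Step~3, $\Phi(\theta)\in P\subseteq S$. This contradicts $p_i(\Phi(\theta))<0$.
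\end{proof}

Theorem~\ref{thm:balls}b) carries over to every convex body that has a large cross-polytope as a central section. As an example we consider
\[
C_n:=\conv\{uv^\top\,:\,u,v\in\{-1,1\}^n\},
\]
which is the cut polytope of $K_{n,n}$, in coordinates in which it is centered at the origin.

\begin{corollary}
Let $n$ be a power of two, and let $S$ be a polynomial relaxation of $C_n$ of size $N$ and degree $k$ with $S\subseteq\rho C_n$. Then \eqref{eq:explicit} holds.
\end{corollary}

\begin{proof}
Let $h_1,\ldots,h_n\in\{-1,1\}^n$ be pairwise orthogonal, and set $A(c):=\sum_ic_ih_ih_i^\top$ for $c\in\real^n$. Then $A(B_1^n)\subseteq C_n$. Conversely, the Cauchy--Schwarz inequality gives $\sum_i|h_i^\top Xh_i|\le n^2$ for $X=uv^\top$ with $u,v\in\{-1,1\}^n$, and hence for all $X\in C_n$. Since $h_i^\top A(c)h_i=n^2c_i$, we get $A^{-1}(C_n)=B_1^n$. Now apply Theorem~\ref{thm:balls}b) to $A^{-1}(S)$.
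\end{proof}

\begin{remark}\label{rem:linear}
Let $\rho\in[n]$. Split the coordinates of $\real^n$ into $\rho$ groups of size at most $\lceil n/\rho\rceil$, and require each group to have $\ell_1$-norm at most one. This gives a relaxation $S$ with $B_1^n\subseteq S\subseteq\rho B_1^n$ by at most $\rho\,2^{\lceil n/\rho\rceil}$ linear inequalities. Together with Theorem~\ref{thm:balls} this shows that, for each fixed degree, there is a $\delta>0$ such that the least possible size is $2^{n/\rho^{\Theta(1)}}$ for $2\le\rho\le n^\delta$.
\end{remark}

\end{document}
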